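\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CON}{Condition}
\theoremstyle{definition}
\newtheorem{REM}[THM]{Remark}
\newtheorem{DEF}[THM]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\vc}{\bm}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\tail}{\overline{\pi}}
\newcommand{\qmax}{\overline{q}}
\newcommand{\Qn}{{}_{(n)}\bm{Q}}
\newcommand{\pla}{{}_{(n)}\widehat{\bm{\pi}}}
\newcommand{\pst}{{}_{(n)}\widehat{\bm{\pi}}^{*}}
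\newcommand{\penv}{{}_{(n)}\check{\bm{\pi}}}

\title{\large\bf Optimal convergence rates of matrix-infinite-product-form solutions for upper block-Hessenberg Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masuyama (Adv.\ Appl.\ Probab., Vol.~55, 2023) proved that a matrix-infinite-product-form (MIP-form) solution converges in $\ell_1$ to the stationary distribution of any ergodic upper block-Hessenberg Markov chain (UBH-MC). This paper determines the worst-case rate of that convergence. We give an error bound that requires only ergodicity, and show that no procedure using the same data can improve it, even in its leading constant. The stationary tail mass, which is the obvious lower bound on the error, is in general unattainable. It is attained up to a constant factor when the phases communicate uniformly, and then no optimization step is needed. This covers all ergodic asymptotically block-Toeplitz chains with an irreducible and aperiodic limit. We also show that the existing solution can fail to approximate the mean, and introduce an MIP-form solution that has the same rates and converges in every moment that is finite.
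\end{abstract}

\section{Introduction}\label{sec-intro}

This paper asks how fast the stationary distribution of a continuous-time upper block-Hessenberg Markov chain (UBH-MC) can be constructed from finitely many of its balance equations. The class of UBH-MCs contains the M/G/1-type chains and the level-dependent quasi-birth-and-death processes. A construction that converges for the whole class is known, but its speed has not been determined.

We first fix the setting. Let $\bbZ_+=\{0,1,\dots\}$ and $\bbN=\{1,2,\dots\}$. The state space is $\bbS=\bigcup_{k\in\bbZ_+}\bbL_k$, where the {\it level} $\bbL_k=\{k\}\times\{1,\dots,M_k\}$ consists of $M_k\in\bbN$ {\it phases}. Let $\vc{Q}=(q(x,y))_{x,y\in\bbS}$ be a stable and conservative generator with level blocks $\vc{Q}_{k,\ell}$, and put $q(x)=-q(x,x)$. We assume throughout that $\vc{Q}$ is ergodic, that is, irreducible and positive recurrent (hence non-explosive). We call $\vc{Q}$ {\it bounded} if $\sup_xq(x)<\infty$. It is of {\it UBH form} if
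\begin{equation}\label{UBH}
\vc{Q}_{k,\ell}=\vc{O}\qquad\text{for }\ell\le k-2.
\end{equation}
Let $\vc{\pi}=(\vc{\pi}_0,\vc{\pi}_1,\dots)$ be the stationary distribution, let $\vc{e}$ be a column vector of ones, and put
\[
\bbS_n=\bbL_0\cup\dots\cup\bbL_n,\qquad \tail_n=\sum_{k>n}\vc{\pi}_k\vc{e}.
\]
We identify row vectors with measures and pad finite vectors with zeros. Every probability vector $\vc{\mu}$ on $\bbS_n$ satisfies
\begin{equation}\label{trivial}
\|\vc{\mu}-\vc{\pi}\|_1\ge2\tail_n .
\end{equation}
An error of size $O(\tail_n)$ is therefore the best one can hope for, and we call it of {\it tail order}.

Masuyama \cite{Masu16,Masu19} expressed $\vc{\pi}$ as a limit of normalized matrix products, called a {\it matrix-infinite-product-form (MIP-form) solution}, under additional conditions. He removed these conditions in \cite{Masu23}. There, the $n$-th tentative solution $\pst$ is selected by a linear fractional programming (LFP) problem, and the main theorem states that
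\begin{equation}\label{old}
\|\pst-\vc{\pi}\|_1\to0\qquad\text{for every ergodic UBH generator.}
\end{equation}
The proof uses subsequential limits and gives no rate. The same paper proposes the moments of $\pst$ as approximations to those of $\vc{\pi}$. It also asks for further cases in which the LFP problem can be avoided, and names the asymptotically block-Toeplitz chains of Klimenok and Dudin \cite{Klim06} as a candidate.

More is known about other truncations; see the survey \cite{Kunt21}. Redirecting all exits from $\bbS_n$ to a fixed state gives a convergent scheme for every ergodic chain (Seneta \cite{Sene06}, Wolf \cite{Wolf80}). Infanger and Glynn \cite{Infa22a,Infa22b} proved this in weighted norms and for unbounded generators, and gave a posteriori bounds from Lyapunov functions. Error bounds for augmented truncations under drift conditions appear in \cite{Twee98,Liu10,Herv14,Masu17}. These are upper bounds for particular schemes. Errors of tail order were obtained for two truncations of level-independent M/G/1-type chains, under heavy-tail assumptions, in \cite{Masu18,Ouch23}. We know of no lower bound, beyond (\ref{trivial}), that applies to all schemes.

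Our results are expressed through a function $\Psi$ that depends only on the excursions from one state; see (\ref{defn-Psi}). For a bounded generator with $q(x)\le\qmax$, they read as follows.
\begin{enumerate}
\item The convergence (\ref{old}) is strengthened to
\begin{equation}\label{headline}
\|\pst-\vc{\pi}\|_1\le(2+o(1))\,\Psi(\qmax\,\tail_n).
\end{equation}
The right-hand side is $O(\tail_n\log(1/\tail_n))$ for exponentially ergodic chains. Theorem~\ref{thm-upper} gives a version that needs neither boundedness nor (\ref{UBH}).
\item The bound is optimal, including the constant $2$, for every $\Psi$ and among all procedures that use the balance equations of $\bbS_n$ (Theorem~\ref{thm-lower}). The logarithm is unavoidable even for M/G/1-type chains with two phases (Proposition~\ref{prop-two}).
\item If the phases communicate uniformly, the error is at most $2\tail_n+C\vc{\pi}_{n+1}\vc{e}$, and the uniform vector can replace the solution of the LFP problem (Theorem~\ref{thm-tail}). No drift or moment condition is needed. This answers the question of \cite{Masu23} for every irreducible and aperiodic block-Toeplitz limit (Corollary~\ref{cor-Toeplitz}). Aperiodicity cannot be dropped.
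\item The mean of $\pst$ can be unbounded in $n$ although $\vc{\pi}$ has a geometric tail. We introduce an MIP-form solution $\penv$ that obeys the bounds in (i) and (iii) and converges in every weighted norm in which $\vc{\pi}$ is finite.
\end{enumerate}

The remainder is arranged in five sections and two appendices. Section~\ref{sec-existing} recalls the existing MIP-form solution. Section~\ref{sec-main} introduces the new one and proves the general error bound, and Section~\ref{sec-lower} proves its optimality. Section~\ref{sec-special} treats the cases of tail order. Section~\ref{sec-concluding} closes the paper, and the appendices give two counterexamples.

\section{The existing MIP-form solution}\label{sec-existing}

This section describes the solution of \cite{Masu23} through the fundamental matrix of the truncated generator. Only the matrix-product formulas in Sections~\ref{sec-existing} and \ref{sec-main} use the UBH form.

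Let $\Qn$ be the restriction of $\vc{Q}$ to $\bbS_n$, and let $\vc{G}_n=(-\Qn)^{-1}$. The entry $G_n(x,y)$ is the mean time spent in $y$, starting from $x$, before the exit time $\tau_n$ from $\bbS_n$. We write $G_n(x,\bbA)=\sum_{y\in\bbA}G_n(x,y)$. Define
\[
\eta_n(x)=\sum_{z\notin\bbS_n}\pi(z)q(z,x)\quad(x\in\bbS_n),\qquad \phi_n=\vc{\eta}_n\vc{e}.
\]
Thus $\phi_n$ is the stationary flow into $\bbS_n$. The support $\bbI_n$ of $\vc{\eta}_n$ consists of the states of $\bbS_n$ that can be entered from outside. The balance equations of $\bbS_n$ say that
\begin{equation}\label{balance}
(\vc{\pi}_0,\dots,\vc{\pi}_n)=\vc{\eta}_n\vc{G}_n .
\end{equation}
This is the convex representation of Courtois and Semal \cite{Cour84}; see also \cite{Kimu20}.

Under (\ref{UBH}), $\bbI_n\subseteq\bbL_n$ is the set of nonzero columns of $\vc{Q}_{n+1,n}$. Moreover, the $(n,k)$ block of $\vc{G}_n$ is (see \cite[Section~2]{Masu23})
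\[
\vc{U}_{n,k}^*=\vc{U}_n^*\vc{U}_{n-1}\cdots\vc{U}_k\quad(k<n),\qquad \vc{U}_{n,n}^*=\vc{U}_n^*,
\]
where $\vc{U}_m=\vc{Q}_{m+1,m}\vc{U}_m^*$ and
$\vc{U}_n^*=(-\vc{Q}_{n,n}-\sum_{\ell=0}^{n-1}\vc{U}_{n-1}\cdots\vc{U}_\ell\vc{Q}_{\ell,n})^{-1}$.
Each probability vector $\vc{\alpha}_n$ on $\bbL_n$ then yields the approximation
\begin{equation}\label{LBC}
\pla=\frac{\vc{\alpha}_n\vc{G}_n}{\vc{\alpha}_n\vc{G}_n\vc{e}}
=\left(\frac{\vc{\alpha}_n\vc{U}_{n,k}^*}{\vc{\alpha}_n\sum_{\ell=0}^n\vc{U}_{n,\ell}^*\vc{e}}\right)_{0\le k\le n}.
\end{equation}

Fix a finite nonempty set $\bbA\subset\bbS$; in \cite{Masu23} it is a union of levels. For $n$ with $\bbA\subseteq\bbS_n$, the existing solution is
\begin{equation}\label{defn-pst}
\pst=\frac{G_n(x_n^*,\,\cdot\,)}{G_n(x_n^*,\bbS_n)},\qquad
\text{where $x_n^*$ maximizes }\frac{G_n(x,\bbA)}{G_n(x,\bbS_n)}\text{ over }x\in\bbI_n .
\end{equation}
By (\ref{balance}), $\pi(\bbA)/\pi(\bbS_n)$ is a weighted average of the ratios being maximized. As observed in \cite{Masu23}, it follows that
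\begin{equation}\label{mass-A}
\pst(\bbA)\ge\pi(\bbA).
\end{equation}

\section{A new MIP-form solution and the general error bound}\label{sec-main}

We first define the new solution and show that it controls the error of the existing one. We then bound both errors by means of excursions. A state $o\in\bbL_0$ is fixed from now on.

Instead of selecting one row of $\vc{G}_n$, we normalize the rows at $o$ and take their lower envelope:
\begin{equation}\label{defn-env}
\xi_n(y)=\min\left\{\frac{G_n(x,y)}{G_n(x,o)}:x\in\bbI_n,\ G_n(x,o)>0\right\},\qquad
\penv=\frac{\vc{\xi}_n}{\vc{\xi}_n\vc{e}} .
\end{equation}
The set is nonempty by (\ref{balance}), and $\xi_n(o)=1$. For a UBH generator and $o=(0,1)$,
\[
\xi_n(k,j)=\min_i\frac{(\vc{U}_n^*\vc{U}_{n-1}\cdots\vc{U}_k)_{i,j}}{(\vc{U}_n^*\vc{U}_{n-1}\cdots\vc{U}_0)_{i,1}},
\]
where $i$ runs over the phases in $\bbI_n$ for which the denominator is positive. Hence $\penv$ costs only $O(M_n|\bbS_n|)$ operations once the matrices $\vc{U}_{n,k}^*$ are available, and it is quasi-algorithmically constructible in the sense of \cite{Masu23}. The bounds of \cite{Cour84} are also componentwise extrema of rows, but there each row is normalized by its sum.

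Let $T_y$ be the hitting time of $y$, equal to zero when the chain starts at $y$. Put
\[
h_n(x)=\PP_x(T_o<\tau_n),\qquad \delta_n=1-\pi(o)\,\vc{\xi}_n\vc{e}.
\]

\begin{LEM}\label{lem-compare}
For $y\in\bbS_n$,
\begin{equation}\label{sandwich}
\frac{G_n(o,y)}{G_n(o,o)}\le\xi_n(y)\le\frac{\pi(y)}{\pi(o)},
\end{equation}
and $\|\penv-\vc{\pi}\|_1\le2\delta_n$. Furthermore, if $\bbA\subseteq\bbS_n$ and $\Delta\ge0$ satisfy
\begin{equation}\label{Delta}
\pi(o)G_n(x,\bbA)\le(1+\Delta)\,\pi(\bbA)G_n(x,o)\qquad\text{for all }x\in\bbI_n,
\end{equation}
then $\|\pst-\vc{\pi}\|_1\le2\delta_n+2\Delta$.
\end{LEM}

\begin{proof}
The strong Markov property gives $G_n(x,y)\ge h_n(x)G_n(o,y)$, with equality for $y=o$. This proves the first inequality in (\ref{sandwich}). For the second, multiply $G_n(x,y)\ge\xi_n(y)G_n(x,o)$ by $\eta_n(x)$, sum over $x\in\bbI_n$, and use (\ref{balance}).

Two probability vectors that dominate a common measure of mass $m$ are at $\ell_1$-distance at most $2(1-m)$. By (\ref{sandwich}), $\delta_n\ge0$ and both $\vc{\pi}$ and $\penv$ dominate $\pi(o)\vc{\xi}_n$. Thus $\|\penv-\vc{\pi}\|_1\le2\delta_n$.

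Finally, (\ref{mass-A}) and (\ref{Delta}) at $x=x_n^*$ yield $\pst(o)\ge\pi(o)/(1+\Delta)$. In particular $x_n^*$ takes part in the minimum (\ref{defn-env}), so that $\pst\ge\pst(o)\,\vc{\xi}_n$. Therefore both $\pst$ and $\vc{\pi}$ dominate $\pi(o)\vc{\xi}_n/(1+\Delta)$, whose mass is at least $1-\delta_n-\Delta$.
\end{proof}

Now start the chain at $o$, and let $R$ be its first return time to $o$. Let $Y_1,\dots,Y_J$ be the successive states visited between leaving $o$ and returning, and let $D$ be the duration of this excursion. We define
\[
Z=\sum_{i=1}^J\frac1{q(Y_i)}=\EE[D\mid Y_1,\dots,Y_J],\qquad
\lambda=\pi(o)q(o)=\frac1{\EE R}=\frac1{1/q(o)+\EE Z},
\]
and
\begin{equation}\label{defn-Psi}
\Psi(s)=\int_0^\infty\min\{s,\ \lambda\PP(Z>t)\}\,dt,\qquad s\ge0 .
\end{equation}
The function $\Psi$ is nondecreasing and concave, and $\Psi(s)\to0$ as $s\to0$. For every $t\ge0$,
\begin{equation}\label{Psi-split}
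\Psi(s)\le st+\lambda\,\EE(Z-t)^+ .
\end{equation}
If $Z$ is unbounded, then $\Psi(s)/s\to\infty$ as $s\to0$. This holds whenever some cycle of transitions avoids $o$. It also holds for every bounded UBH generator, because an excursion that reaches level $n$ visits at least $n$ states.

Lastly, let $p_n=\PP_o(\tau_n<R)$ and $\kappa_n=\lambda p_n$. The latter is the rate of excursions that leave $\bbS_n$, and it decreases to zero. Since $G_n(o,o)=1/(q(o)p_n)$ and $G_n(x,o)\le G_n(o,o)$, equation (\ref{balance}) gives
\begin{equation}\label{kappa}
\kappa_n=\frac{\pi(o)}{G_n(o,o)}\le\phi_n\le\tail_n\sup_xq(x).
\end{equation}

\begin{THM}\label{thm-upper}
Let $\vc{Q}$ be any ergodic generator on $\bbS$.
\begin{enumerate}
\item For all $n\in\bbZ_+$, we have $\|\penv-\vc{\pi}\|_1\le2\Psi(\kappa_n)$.
\item For every $f:\bbS\to[0,\infty)$ with $\sum_y\pi(y)f(y)<\infty$,
\[
\lim_{n\to\infty}\sum_{y\in\bbS}f(y)\,|\penv(y)-\pi(y)|=0 .
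\]
\item For all $n$ so large that $\bbA\subseteq\bbS_n$ and $h_n>0$ on $\bbA$,
\[
\|\pst-\vc{\pi}\|_1\le2\Psi(\kappa_n)+2C_n\kappa_n,\qquad
C_n=\frac1{\pi(\bbA)}\sum_{y\in\bbA}\frac{\EE_yT_o}{h_n(y)} .
\]
The constants $C_n$ are finite and nonincreasing. Thus the bound is $(2+o(1))\Psi(\kappa_n)$ if $Z$ is unbounded.
\end{enumerate}
\end{THM}

\begin{proof}
Decomposing the path at its returns to $o$ gives $G_n(o,\bbS_n)=\EE_o[R\wedge\tau_n]/p_n$. By (\ref{sandwich}), we thus have $\pi(o)\vc{\xi}_n\vc{e}\ge\lambda\EE_o[R\wedge\tau_n]$. The event $\{\tau_n<R\}$ is determined by $Y_1,\dots,Y_J$, and $R-\tau_n\le D$ on this event. Hence
\begin{equation}\label{delta-Psi}
\delta_n\le\lambda\EE_o[R-\tau_n;\tau_n<R]\le\lambda\EE_o[Z;\tau_n<R]
=\lambda\int_0^\infty\PP_o(Z>t,\ \tau_n<R)\,dt\le\Psi(\kappa_n).
\end{equation}
Lemma~\ref{lem-compare} now proves (i). By (\ref{sandwich}), $\penv\le\vc{\pi}/(1-\delta_n)$, so (ii) follows from (i) by dominated convergence.

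For (iii), let $y\in\bbA$ and $x\in\bbS_n$, and put $r=\PP_x(T_y<T_o\wedge\tau_n)$. The strong Markov property gives
\[
G_n(x,y)\le r\,\EE_yT_o+h_n(x)G_n(o,y),\qquad r\,h_n(y)\le h_n(x)=\frac{G_n(x,o)}{G_n(o,o)} .
\]
Combining these with (\ref{sandwich}) and (\ref{kappa}), we obtain
\[
\pi(o)G_n(x,y)\le\left(\frac{\kappa_n\EE_yT_o}{h_n(y)}+\pi(y)\right)G_n(x,o).
\]
Summing over $y\in\bbA$ shows that (\ref{Delta}) holds with $\Delta=C_n\kappa_n$. Lemma~\ref{lem-compare} and (\ref{delta-Psi}) give the bound. The claims on $C_n$ follow from $\EE_yT_o<\infty$ and $h_n(y)\uparrow1$.
\end{proof}

By (\ref{kappa}), this theorem implies (\ref{headline}). Statement (ii) is false for $\pst$, even when $f$ is the level; see Appendix~\ref{app-moment}.

Recall that exponential ergodicity is equivalent to $\EE e^{\theta R}<\infty$ for some $\theta>0$ \cite[Chapter~6]{Ande91}.

\begin{COR}\label{cor-rates}
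Let $\vc{Q}$ be bounded. The $\ell_1$-errors of $\penv$ and $\pst$ are $O(\tail_n\log(1/\tail_n))$ if $\vc{Q}$ is exponentially ergodic. They are $o(\tail_n^{\,1-1/r})$ if $\EE R^r<\infty$ for some $r>1$. For unbounded $\vc{Q}$, the same holds with $\kappa_n$ in place of $\tail_n$.
\end{COR}

\begin{proof}
By Jensen's inequality, $Z$ inherits the moment assumed on $R$. In the first case, (\ref{Psi-split}) with $t=\theta^{-1}\log(1/s)$ gives $\Psi(s)=O(s\log(1/s))$. In the second, $\EE(Z-t)^+=o(t^{1-r})$. Taking $t=cs^{-1/r}$ with $c>0$ arbitrarily small gives $\Psi(s)=o(s^{1-1/r})$. Now apply Theorem~\ref{thm-upper} and (\ref{kappa}).
\end{proof}

\begin{REM}\label{rem-fixed}
The left-hand side of (\ref{sandwich}) is proportional to the fixed-state approximation, and the first step of (\ref{delta-Psi}) is the regenerative argument used for it in \cite{Infa22a,Infa22b}. That approximation also satisfies (i) and (ii), by the same proof. Moduli of the types in Corollary~\ref{cor-rates} are familiar from perturbation theory \cite{Kala94,Herv14}. However, the fixed-state approximation does not have the tail order proved in Section~\ref{sec-special}. For the M/M/1 queue with load $\varrho$, it is proportional to $(\varrho^k-\varrho^{n+1})_{0\le k\le n}$, so its error at state $0$ is already of order $n\tail_n$.
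\end{REM}

\begin{REM}
Without (\ref{UBH}), finitely many entries of $\vc{Q}$ may not determine $\bbI_n$. The proofs above remain valid if $\bbI_n$ is replaced in (\ref{defn-pst}) and (\ref{defn-env}) by any larger subset of $\bbS_n$.
\end{REM}

\section{Optimality of the error bound}\label{sec-lower}

This section shows that Theorem~\ref{thm-upper} cannot be improved by any other use of the same data. We specify the competing procedures, prove a matching lower bound for each $\Psi$, and then give an example with two phases. Both proofs are adversary arguments of the kind used in information-based complexity \cite{Trau88}.

\begin{DEF}
A {\it column procedure} is any rule that assigns to each $n\in\bbZ_+$ and each array $(\vc{Q}_{k,\ell})_{0\le k\le n+1,\,0\le\ell\le n}$ a probability vector $\vc{\mu}_n$ on $\bbZ_+\times\bbN$.
\end{DEF}

For a UBH generator, this array contains all coefficients of the balance equations of $\bbS_n$. Both $\pst$ and $\penv$ are column procedures. We do not require a procedure to be computable, nor $\vc{\mu}_n$ to be supported on $\bbS_n$. The procedure may also depend on $q(o)$ and the law of $Z$, which are fixed in the next theorem.

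\begin{THM}\label{thm-lower}
Let $\vc{Q}^\circ$ be an ergodic UBH generator for which $Z$ is unbounded. For every column procedure, there is an ergodic UBH generator $\vc{Q}$ with the same $q(o)$ and the same law of $Z$, and thus the same $\Psi$, such that $\kappa_n=\phi_n$ and
\[
\liminf_{n\to\infty}\frac{\|\vc{\mu}_n-\vc{\pi}\|_1}{\Psi(\phi_n)}\ge2 .
\]
If the total rates of $\vc{Q}^\circ$ are at most $\qmax$, then $\vc{Q}$ can be chosen so that, in addition, $\qmax/2\le q(x)\le\qmax$ for all $x\ne o$ and $\Psi(\phi_n)\sim\Psi(\qmax\,\tail_n)$.
\end{THM}

\begin{proof}
The long excursions of $\vc{Q}$ will spend almost no time above level $n$. They will then spend a long time in one of many identical lanes in level $n$, and the data do not reveal which lane is used.

{\it Step 1: grouping the excursions.} Let $\calZ$ be the countable set of values taken by $Z$ with positive probability. Its infimum $z_0$ is positive, because $Y_J\in\bbS_1$. In the general case put $s_k=2^{-k-1}z_0$ for $k\in\bbN$, and in the bounded case put $s_k=1/\qmax$. In both cases $s_k\le z_0$. Let $\sigma_n=s_1+\dots+s_n$, with $\sigma_0=0$. In the bounded case, an excursion with $Z\le t$ has at most $\qmax t$ states and so stays in levels up to $\qmax t$. Hence $\calZ\cap(0,t]$ is finite in that case.

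We choose, by induction, numbers $t_n\uparrow\infty$ and increasing finite sets $\calZ_n\subseteq\calZ\cap(0,t_n]$ such that $P_n:=\PP(Z\notin\calZ_n)>0$ satisfies
\begin{gather}
t_n\ge(n+1)\sigma_{n+2},\qquad P_n\le\Big(1+\frac1{n+1}\Big)\PP(Z>t_n),\label{choice-1}\\
\EE[Z;Z\notin\calZ_{n+1}]\le\frac{s_{n+1}P_n}{n+2}.\label{choice-2}
\end{gather}
At each stage it suffices to take the threshold large and then the finite set large, because $Z$ is integrable and unbounded. In the bounded case we take $\calZ_n=\calZ\cap(0,t_n]$. By (\ref{choice-2}), $P_{n+1}\le P_n/(n+2)$. Thus each $\calZ_{n+1}\setminus\calZ_n$ is nonempty, and $\bigcup_n\calZ_n=\calZ$.

{\it Step 2: the generator.} A {\it pipe of length} $b>0$ is a series of $r$ states, each left at rate $r/b$ for the next one. We take $r=1$ in the general case and $r=\lfloor\qmax b\rfloor$ in the bounded case. Given $w_n\in\{0,\dots,n\}$, to be chosen in Step~3, define the positive probability vector
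\[
\beta_n(w)=\frac n{n+1}\,1_{\{w=w_n\}}+\frac1{(n+1)^2},\qquad 0\le w\le n .
\]
The chain consists of the following parts.
\begin{itemize}
\item There are states $a_k\in\bbL_k$, with $a_0=o$. For $k\ge1$, the state $a_k$ jumps to $a_{k-1}$ at rate $1/s_k$.
\item For each $z\in\calZ_0$, there is a pipe of length $z$ in level $0$ that leads to $o$. It is entered from $o$ at rate $q(o)\PP(Z=z)$.
\item For each $n\in\bbZ_+$, $z\in\calZ_{n+1}\setminus\calZ_n$ and $w\in\{0,\dots,n\}$, there is a {\it gate} state in level $n+1$. It is entered from $o$ at rate $q(o)\PP(Z=z)\beta_n(w)$. It jumps at rate $1/s_{n+1}$ to its own pipe, which lies in level $n$, has length $z-\sigma_{n+1}$, and leads to $a_n$.
\end{itemize}
The phases are numbered independently of the $w_n$. All pipe lengths are positive. In the bounded case they are at least $1/\qmax$ by (\ref{choice-1}), so the rates in the pipes lie in $[\qmax/2,\qmax]$.

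The generator is irreducible and of UBH form, and its levels are finite. Along a route labelled $z$, the mean holding times add up to $z$. Hence $Z$ has the prescribed law and the chain is ergodic. An excursion leaves $\bbS_n$ if and only if $Z\notin\calZ_n$, and it then re-enters exactly once. Therefore $\kappa_n=\phi_n=\lambda P_n$.

{\it Step 3: choice of the lanes.} Let $\Lambda_n(w)$ be the union of the pipes with index $w$ and $z\in\calZ_{n+1}\setminus\calZ_n$, and let $\Lambda_n=\bigcup_w\Lambda_n(w)$. Whatever $w_0,w_1,\dots$ are,
\[
m_n:=\pi(\Lambda_n)=\lambda\EE[Z-\sigma_{n+1};\,Z\in\calZ_{n+1}\setminus\calZ_n],\qquad
\pi(\Lambda_n(w))=\beta_n(w)m_n .
\]
The vector $\vc{\beta}_n$ occurs only in the block $\vc{Q}_{0,n+1}$. Thus $\vc{\mu}_n$ is determined by $w_0,\dots,w_{n-1}$, and we may choose $w_n$ recursively to minimize $\mu_n(\Lambda_n(w))$.

If $\mu_n(\Lambda_n)\ge2m_n$, then $\vc{\mu}_n$ and $\vc{\pi}$ differ by at least $m_n$ on $\Lambda_n$. Otherwise $\mu_n(\Lambda_n(w_n))\le2m_n/(n+1)$, whereas $\pi(\Lambda_n(w_n))\ge nm_n/(n+1)$. In either case,
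\begin{equation}\label{lower-m}
\|\vc{\mu}_n-\vc{\pi}\|_1\ge2\,\frac{n-2}{n+1}\,m_n .
\end{equation}

{\it Step 4: comparison with $\Psi$.} Put $E_n=\EE[Z;Z>t_n]$. By (\ref{Psi-split}) with $t=t_n$ and (\ref{choice-1}), we have $\Psi(\phi_n)\le(1+o(1))\lambda E_n$. By (\ref{choice-1}) and (\ref{choice-2}), we also have $\EE[Z;Z\notin\calZ_{n+1}]=o(t_n\PP(Z>t_n))=o(E_n)$. Restricting the expectation in $m_n$ to $\{Z>t_n\}$ therefore gives
\[
m_n\ge\lambda\,\frac n{n+1}\big(E_n-\EE[Z;Z\notin\calZ_{n+1}]\big)\ge(1-o(1))\Psi(\phi_n).
\]
Together with (\ref{lower-m}), this proves the first assertion.

Finally, the mass outside $\bbS_n$ comes from the gates in level $n+1$ and from the excursions with $Z\notin\calZ_{n+1}$. Hence
\[
0\le\tail_n-\lambda s_{n+1}(P_n-P_{n+1})\le\lambda\EE[Z;Z\notin\calZ_{n+1}],
\]
and (\ref{choice-2}) yields $\tail_n\sim s_{n+1}\phi_n$. In the bounded case this is $\phi_n\sim\qmax\,\tail_n$. Since $\Psi$ is nondecreasing and concave with $\Psi(0)=0$, it follows that $\Psi(\phi_n)\sim\Psi(\qmax\,\tail_n)$.
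\end{proof}

For example, let $r>1$ and let $\vc{Q}^\circ$ jump from $0$ to $k$ at rate $k^{-r-1}$ and from $k$ to $k-1$ at rate one. Then $\Psi(s)$ is of exact order $s^{1-1/r}$, and $R$ has all moments of order less than $r$. So the exponent in Corollary~\ref{cor-rates} is optimal. The logarithm there is needed even in a very small class of chains.

\begin{PROP}\label{prop-two}
For every column procedure, there is a bounded, exponentially ergodic M/G/1-type generator, with two phases and level-independent transitions above level zero, such that $\tail_n$ is proportional to $4^{-n}$ and
\[
\|\vc{\mu}_n-\vc{\pi}\|_1\ge n\,\tail_n/8\qquad\text{for all }n\in\bbN .
\]
\end{PROP}

\begin{proof}
Let $\bbL_0=\{o\}$ and $\bbL_k=\{a_k,b_k\}$ for $k\ge1$, and write $a_0=b_0=o$. The jumps $a_k\to a_{k-1}$ and $b_k\to b_{k-1}$ have rate one. The state $o$ jumps to $a_k$ at rate $\beta_k4^{-k}$ and to $b_k$ at rate $(1-\beta_k)4^{-k}$, where $\beta_k\in\{1/3,2/3\}$. Then $\EE e^{D/2}<\infty$, so the chain is exponentially ergodic. The value $\pi(o)$ does not depend on the $\beta_k$, and
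\[
\tail_n=\tfrac49\,\pi(o)4^{-n},\qquad
\pi(\{a_1,\dots,a_n\})=\pi(o)\sum_{k\ge1}\min(k,n)\beta_k4^{-k}.
\]

Fix $\beta_1,\dots,\beta_n$; these determine $\vc{\mu}_n$. Switching $\beta_{n+1}$ changes the last expression by $\pi(o)n4^{-n-1}/3$. All later choices together change it by at most one third of this amount. The two choices of $\beta_{n+1}$ thus confine it to two intervals at distance $\frac29\pi(o)n4^{-n-1}=n\tail_n/8$. Choose $\beta_{n+1}$ so that its interval is the one farther from $\mu_n(\{a_1,\dots,a_n\})$. The two measures then differ by at least $n\tail_n/16$ on this set, which proves the claim.
\end{proof}

\section{Special cases with an error of tail order}\label{sec-special}

The examples of Section~\ref{sec-lower} have phases that do not communicate over long stretches of levels. This section shows that uniform communication gives an error of tail order and makes the LFP problem unnecessary. We prove a general theorem and then apply it to asymptotically block-Toeplitz chains. The UBH form is assumed throughout.

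\begin{CON}[Uniform communication]\label{cond}
\hfill
\begin{enumerate}
\item There exist integers $N\ge1$ and $0\le d\le N$, and $\rho\in(0,1)$, with the following property. For all $k\in\bbZ_+$, $x\in\bbL_k$ and $y\in\bbL_{(k-d)^+}$, there is a path from $x$ to $y$ with at most $N$ jumps, each jump $z\to z'$ satisfying $q(z,z')/q(z)\ge\rho$.
\item There exist $\omega_k>0$ with $\omega_{k+1}/\omega_k\to1$ such that $q(k,i)/\omega_k$ is bounded away from zero and infinity, uniformly in $(k,i)\in\bbS$.
\end{enumerate}
\end{CON}

The empty path is allowed when $x=y$. By irreducibility, it suffices to check (i) for all large $k$. Part (i) implies that $M_k\le\sum_{j=0}^N\rho^{-j}$, since each state has at most $1/\rho$ jumps of probability at least $\rho$. The condition does not involve the mean drift or the moments of the upward jumps.

\begin{THM}\label{thm-tail}
Suppose that Condition~\ref{cond} holds, and let $\gamma\in(0,1]$. There is a constant $C$ such that, for all sufficiently large $n$,
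\begin{equation}\label{tail-order}
2\tail_n\le\|\vc{\mu}-\vc{\pi}\|_1\le2\tail_n+C\,\vc{\pi}_{n+1}\vc{e}\le(2+C)\tail_n
\end{equation}
for each of the following vectors $\vc{\mu}$:
\begin{enumerate}
\item the new solution $\penv$;
\item the existing solution $\pst$;
\item the vector $\pla$ in (\ref{LBC}), for any $\vc{\alpha}_n$ with $\alpha_n(x)\ge\gamma$ for all $x\in\bbI_n$.
\end{enumerate}
In particular, (\ref{tail-order}) holds for (\ref{LBC}) with the uniform vector $\vc{\alpha}_n=\vc{e}^\top/M_n$.
\end{THM}

The proof rests on the next lemma. Its last step is the classical contraction of ratios under positive kernels (see \cite[Chapter~3]{Sene06}, and \cite{Bolt00} for walks on a strip). The essential point is the initial bound on the ratios. It is proportional to $\phi_n$, however large $G_n(y,y)$ may be.

\begin{LEM}\label{lem-key}
Suppose that Condition~\ref{cond}~(i) holds, and put $\varepsilon=\rho^N$. For $y\in\bbL_k$ with $k\le n$, let
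\[
t=\big(\lfloor(n-k)/N\rfloor-1\big)^+,\qquad b_n(y)=\frac{(1-\varepsilon^2)^t}{\varepsilon^2q(y)} .
\]
Then at least one of the following holds, and (\ref{alt-b}) holds whenever $k+N\le n$:
\begin{align}
G_n(x,y)&\le b_n(y)&&\text{for all }x\in\bbL_n;\label{alt-a}\\
|\pi(o)G_n(x,y)-\pi(y)G_n(x,o)|&\le\phi_nb_n(y)G_n(x,o)&&\text{for all }x\in\bbL_n.\label{alt-b}
\end{align}
\end{LEM}

\begin{proof}
We may assume that $y\ne o$. For each pair of states in Condition~\ref{cond}~(i), fix a loop-free path and call it {\it designated}. By (\ref{UBH}), a designated path from level $j$ stays in $\bbS_{j+N}$, and all its states before the last lie above level $j-N$.

Call a function $g$ on $\bbS_n$ {\it superharmonic}, {\it harmonic} or {\it subharmonic} at $z$ if $(\Qn g)(z)$ is $\le0$, $=0$ or $\ge0$, respectively. We use two standard facts.
\begin{itemize}
\item[(P)] If $g$ is superharmonic at $z$ and nonnegative at all successors of $z$ in $\bbS_n$, then $g(z)\ge\rho\,g(z')$ for each jump $z\to z'\in\bbS_n$ of a designated path.
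\item[(M)] If $g$ is subharmonic on levels $j+1,\dots,n$, then $g\le\max(0,\max_{\bbL_j}g)$ on these levels.
\end{itemize}
Fact (M) holds because the chain cannot skip level $j$ on its way down.

Put $u=G_n(\,\cdot\,,y)$ and $v=G_n(\,\cdot\,,o)$, so that $\Qn u=-1_{\{y\}}$ and $\Qn v=-1_{\{o\}}$. By (M) and (\ref{balance}),
\begin{equation}\label{v-max}
\max_{\bbL_j}v\ge\max_{\bbL_n}v\ge\pi(o)/\phi_n,\qquad0\le j\le n .
\end{equation}

{\it Step 1: paths that leave $\bbS_n$.} Let $m=(k-d)^+$. Consider the designated paths that start at $y$ or in $\bbL_m$, and suppose that one of them leaves $\bbS_n$. Then $k+N>n$, so $t=0$. Concatenating at most two such paths and erasing loops, we see that the chain started at $y$ exits $\bbS_n$ before returning to $y$ with probability at least $\varepsilon^2$. Hence $G_n(x,y)\le G_n(y,y)\le1/(\varepsilon^2q(y))$, which is (\ref{alt-a}). From now on, we assume that all these paths stay in $\bbS_n$, and prove (\ref{alt-b}).

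{\it Step 2: the initial bound.} By (P) and (\ref{v-max}),
\begin{equation}\label{v-min}
v\ge\varepsilon\pi(o)/\phi_n\quad\text{on }\bbL_m,
\end{equation}
and then $v(y)>0$ by (P) again. Put $c=u(y)/v(y)$ and $w=cv-u$. Since $u(x)=\PP_x(T_y<\tau_n)u(y)$ and $v(x)\ge\PP_x(T_y<\tau_n)v(y)$, we have $w\ge0$ and $w(y)=0$.

Moreover, $\Qn w=1_{\{y\}}-c1_{\{o\}}$. Thus $w$ is superharmonic away from $y$, and
\[
\sum_{z\in\bbS_n\setminus\{y\}}q(y,z)w(z)=1 .
\]
Follow the designated path from $y$ to $x\in\bbL_m$, using this identity for the first jump and (P) for the others. This gives $w(x)\le1/(\varepsilon q(y))$. By (\ref{v-min}), we conclude that
\[
w\le\chi v\ \text{ on }\bbL_m,\qquad\text{where }\chi=\frac{\phi_n}{\varepsilon^2q(y)\pi(o)} .
\]
The function $w-\chi v$ is subharmonic above level $0$. Hence (M) yields
\begin{equation}\label{initial}
(c-\chi)v\le u\le cv\quad\text{on levels }k,\dots,n .
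\end{equation}

{\it Step 3: contraction.} Suppose that $rv\le u\le r'v$ on levels $j,\dots,n$, where $j\ge k$ and $j+2N\le n$. The functions $v$ and $f=u-rv$ are nonnegative on these levels and harmonic above level $j$. The designated paths from level $j+N$ stay in $\bbS_n$ and lie above level $j$ before their last state. So (P) and (M) give, for $g=v$ and $g=f$,
\[
\min_{\bbL_{j+N}}g\ge\varepsilon\max_{\bbL_{j+N-d}}g\ge\varepsilon\max_{\bbL_{j+N}}g .
\]
On $\bbL_{j+N}$, we therefore have $v>0$ by (\ref{v-max}), and $\min(f/v)\ge\varepsilon^2\max(f/v)$. Since $f/v\le r'-r$, the values of $u/v$ on $\bbL_{j+N}$ lie in an interval $[\tilde r,\tilde r']$ of length at most $(1-\varepsilon^2)(r'-r)$. By (M), $\tilde rv\le u\le\tilde r'v$ on all levels $j+N,\dots,n$.

Start from (\ref{initial}) and apply this step $t$ times, with $j=k,k+N,\dots$. We obtain $rv\le u\le r'v$ on $\bbL_n$, with
\[
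r'-r\le(1-\varepsilon^2)^t\chi=\phi_nb_n(y)/\pi(o).
\]
Multiplying by $\vc{\eta}_n$ and using (\ref{balance}) shows that $\pi(y)/\pi(o)\in[r,r']$. This proves (\ref{alt-b}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tail}]
The lower bound is (\ref{trivial}). Put $B_n=\sum_{y\in\bbS_n}b_n(y)$ and $\vartheta=(1-\varepsilon^2)^{1/N}<1$. Since $M_k$ is bounded, $B_n=O(\sum_{k\le n}\vartheta^{n-k}/\omega_k)$. Condition~\ref{cond}~(ii) gives $\omega_{n+1}/\omega_k=O(\vartheta^{-(n-k)/2})$, uniformly in $k\le n$, and $\phi_n=O(\omega_{n+1}\vc{\pi}_{n+1}\vc{e})$. Consequently,
\begin{equation}\label{phiB}
\phi_nB_n=O(\vc{\pi}_{n+1}\vc{e}).
\end{equation}

(i) If (\ref{alt-a}) holds, then $\pi(y)\le\phi_nb_n(y)$ by (\ref{balance}). If (\ref{alt-b}) holds, then $\pi(o)\xi_n(y)\ge\pi(y)-\phi_nb_n(y)$. In both cases $\pi(y)-\pi(o)\xi_n(y)\le\phi_nb_n(y)$. Thus $\delta_n\le\tail_n+\phi_nB_n$, and Lemma~\ref{lem-compare} and (\ref{phiB}) prove the claim.

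(ii) For large $n$, (\ref{alt-b}) holds for every $y\in\bbA$. Hence (\ref{Delta}) holds with $\Delta=\phi_nB_n/\pi(\bbA)$, and we conclude in the same way.

(iii) Put $c=(\vc{\alpha}_n\vc{G}_n)(o)/\pi(o)$. Since $\vc{\alpha}_n\ge\gamma\vc{\eta}_n/\phi_n$, we have $c\ge\gamma/\phi_n$. Let $\vc{\zeta}=\vc{\alpha}_n\vc{G}_n/c$. Under (\ref{alt-a}), both $\zeta(y)$ and $\pi(y)$ lie in $[0,\phi_nb_n(y)/\gamma]$. Under (\ref{alt-b}), $|\zeta(y)-\pi(y)|\le\phi_nb_n(y)$. Therefore $\|\vc{\zeta}-\vc{\pi}\|_1\le\tail_n+\phi_nB_n/\gamma$. Since $\pla=\vc{\zeta}/(\vc{\zeta}\vc{e})$,
\[
\|\pla-\vc{\pi}\|_1\le|\vc{\zeta}\vc{e}-1|+\|\vc{\zeta}-\vc{\pi}\|_1\le2\tail_n+2\phi_nB_n/\gamma .
\]
The claim follows from (\ref{phiB}).
\end{proof}

\begin{REM}
If $\vc{\pi}_{n+1}\vc{e}=o(\tail_n)$, then (\ref{tail-order}) gives the exact asymptotics $\|\vc{\mu}-\vc{\pi}\|_1\sim2\tail_n$. The theorem also gives the optimal order for moments. Indeed, for nondecreasing $f\ge0$,
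\[
\sum_kf(k)\|\vc{\mu}_k-\vc{\pi}_k\|_1\le f(n)\|\vc{\mu}-\vc{\pi}\|_1+\sum_{k>n}f(k)\vc{\pi}_k\vc{e}\le(3+C)\sum_{k>n}f(k)\vc{\pi}_k\vc{e},
\]
where $\vc{\mu}_k$ denotes here the part of $\vc{\mu}$ in level $k$.
\end{REM}

We turn to the class proposed in \cite[Section~6]{Masu23}. A UBH generator is {\it asymptotically block-Toeplitz} if $M_n=M$ for large $n$, the limits $\vc{A}_k=\lim_n\vc{Q}_{n,n+k}$ exist for all $k\ge-1$, and $\sum_k\vc{A}_k$ is a conservative generator. Draw an edge of {\it displacement} $k$ from phase $i$ to phase $j$ whenever $(\vc{A}_k)_{i,j}>0$. The displacement of a walk is the sum over its edges. We call the limit {\it irreducible} if this graph is strongly connected. Its {\it period} is then the greatest common divisor of the displacements of the closed walks through phase $1$, and it is {\it aperiodic} if the period is one.

\begin{COR}\label{cor-Toeplitz}
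Every ergodic asymptotically block-Toeplitz generator with an irreducible and aperiodic limit satisfies Condition~\ref{cond}. Consequently,
\[
\left\|\vc{\pi}-\left(\frac{\vc{e}^\top\vc{U}_{n,k}^*}{\vc{e}^\top\sum_{\ell=0}^n\vc{U}_{n,\ell}^*\vc{e}}\right)_{0\le k\le n}\right\|_1=2\tail_n+O(\vc{\pi}_{n+1}\vc{e}).
\]
\end{COR}

\begin{proof}
Every phase has an outgoing edge, so $q(n,i)$ has a positive and finite limit. Thus part (ii) of the condition holds with $\omega_k=1$. Each fixed walk in the graph gives, from every sufficiently high level, a path of the chain whose jump probabilities are bounded below.

Suppose first that some closed walk has negative displacement. By repeating it, we find such a walk through phase $1$. The displacements of the closed walks through phase $1$ then form an additive semigroup that has greatest common divisor one and a negative element. Such a semigroup contains all sufficiently negative integers. Hence, for some $d$, every ordered pair of phases is joined by a walk of displacement $-d$. This proves part (i).

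It remains to rule out that all closed walks have nonnegative displacement. In that case, let $\psi(i)\in\bbZ$ be the least displacement of a walk from $i$ to $1$, and put $H(n,i)=n+\psi(i)$. On the finitely many levels with $M_n\ne M$, put $H(n,i)=n$. No edge decreases $H$. By aperiodicity some closed walk has positive displacement, so from every phase there is a walk that increases $H$.

Let $F_h$ be the stationary flow out of the finite set $\{H\le h\}$, which equals the flow into it. For large $h$, follow such a walk from a state $x$ with $H(x)=h$ until $H$ first exceeds $h$. Applying $\pi(z')q(z')\ge\pi(z)q(z,z')$ along the way gives $F_h\ge c\,\pi(x)$, for a constant $c>0$. Thus $F_h\ge c\,\pi(H=h)/M$.

On the other hand, a transition that decreases $H$ has bounded displacement, and it decreases $H$ by at most a constant $c'$. Its rate tends to zero with the level, because it is not an edge. Hence $F_h\le o(1)\,\pi(h<H\le h+c')$. Summing both bounds over $h\ge h_0$ gives $\pi(H\ge h_0)\le o(1)\,\pi(H\ge h_0)$ as $h_0\to\infty$, which is impossible.
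\end{proof}

\begin{REM}\label{rem-period}
Aperiodicity cannot be omitted. In the proof of Proposition~\ref{prop-two}, let $a_k$ be phase $1$ for even $k$ and phase $2$ for odd $k$. The limit is then irreducible with period two, and no column procedure has an error of tail order for all these chains. Appendix~\ref{app-period} gives a chain with period two for which (\ref{LBC}) does not even converge to $\vc{\pi}$ for any constant choice of $\vc{\alpha}_n$.
\end{REM}

\section{Concluding remarks}\label{sec-concluding}

For UBH-MCs with a given $q(o)$ and a given unbounded law of $Z$, the best worst-case error obtainable from the balance equations of $\bbS_n$ is asymptotically $2\Psi(\kappa_n)$. Both the existing MIP-form solution and the new one attain it, and the new one also converges in all finite moments. Under uniform communication, both solutions and the product started from the uniform vector have an error of tail order.

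Our lower bounds concern the worst chain in a class, and Condition~\ref{cond} is only sufficient. We have not characterized the individual chains for which these solutions have an error of tail order. Multi-dimensional random walks, whose number of phases grows with the level, are a natural next case. They are covered by Theorem~\ref{thm-upper} but not by Theorem~\ref{thm-tail}.

\appendix

\section{An example in which the existing solution has an unbounded mean}\label{app-moment}

We construct a bounded UBH generator with at most two phases per level such that $\vc{\pi}_k\vc{e}=O(2^{-k})$, whereas the mean level under $\pst$ is unbounded in $n$ for every choice of $\bbA$.

Put $n_0=0$ and, for $j\in\bbN$,
\[
m_j=n_{j-1}+2,\qquad n_j=j2^{m_j},\qquad \theta_j=2^{n_j-m_j}.
\]
Level $k$ contains a state $a_k$, with $a_0=o$. It also contains a state $b_k$ if $m_j\le k\le n_j$ for some $j$. The transitions are as follows.
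\begin{itemize}
\item The state $o$ jumps to $a_{n_j+1}$ at rate $2^{-n_j}$, for each $j\in\bbN$.
\item The state $a_{n_j+1}$, $j\in\bbN$, jumps to $b_{n_j}$ with probability $2^{-n_j}$, and to $a_{n_j}$ otherwise. Every other $a_k$ with $k\ge1$ jumps to $a_{k-1}$.
\item The state $b_k$ jumps to $b_{k-1}$ for $m_j<k\le n_j$, and $b_{m_j}$ jumps to $a_{m_j-1}$.
\end{itemize}
The mean holding time is $2\theta_j$ at $a_{m_j}$, is $\theta_j$ at $b_{n_j}$, and is one at all other states except $o$.

The chain is irreducible, and an excursion visits each state at most once. For $m_j\le k\le n_j+1$, it visits level $k$ with probability $O(2^{-n_j})$, and it visits $b_{n_j}$ with probability $O(4^{-n_j})$. The mean time per excursion in level $k$ is therefore $O(2^{-k})$. So the chain is ergodic and $\vc{\pi}_k\vc{e}=O(2^{-k})$.

Let $n=n_j$, with $j$ so large that $\bbA\subseteq\bbS_{m_j-1}$. Then $\bbI_n=\{a_n,b_n\}$. From both states, the chain descends to $a_{m_j-1}$ without visiting $\bbA$ earlier and without leaving $\bbS_n$. The mean descent time from $b_n$ is shorter by $\theta_j$. Thus $G_n(b_n,\bbA)=G_n(a_n,\bbA)$, which is positive by (\ref{balance}), and $G_n(b_n,\bbS_n)<G_n(a_n,\bbS_n)$. It follows that $x_n^*=b_n$.

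By (\ref{balance}), we also have $G_n(b_n,\bbS_n)\le1/\phi_n\le2^n/\pi(o)$. Consequently,
\[
\sum_{k=0}^nk\,\pst(\bbL_k)\ge n\,\frac{G_n(b_n,b_n)}{G_n(b_n,\bbS_n)}\ge n_j\theta_j\,\pi(o)2^{-n_j}=j\,\pi(o)\to\infty .
\]

\section{An asymptotically block-Toeplitz chain for which no constant vector works}\label{app-period}

We construct an ergodic chain with an irreducible limit of period two such that (\ref{LBC}) fails to converge to $\vc{\pi}$ whenever $\vc{\alpha}_n=\vc{\alpha}$ is constant.

Let $V(k)$ be the distance from $\sqrt k$ to the set $\{0,1,2,4,8,\dots\}$, and put
\[
\nu_k^a=(k+1)^{-2}2^{-V(k)},\qquad \nu_k^b=(k+1)^{-2}.
\]
Take two birth-and-death lanes $(a_k)$ and $(b_k)$, joined at $a_0=b_0=o$. All downward rates are one. The upward rates from level $k$ are $\nu_{k+1}^a/\nu_k^a$ and $\nu_{k+1}^b/\nu_k^b$, respectively, and they tend to one. The generator is bounded and reversible with the summable weights $\nu_k^a$ and $\nu_k^b$, so it is ergodic. Numbering the phases alternately, as in Remark~\ref{rem-period}, gives
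\[
\vc{A}_{-1}=\vc{A}_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \vc{A}_0=-2\vc{I}.
\]

Let $s$ be a large power of two, and put $y=(4s)^2$ and $K=(5s)^2$. Since the phase of $a_n$ alternates, $\vc{\alpha}$ gives weight at least $1/2$ to $a_n$ for some $n\in\{K-2,K-1\}$. For this $n$,
\[
V(y)=0,\qquad V((3s)^2)=s,\qquad V(n+1)\ge s-1,\qquad V(k)\le s\ \text{ for }k\le K .
\]
Let $r_k=\sum_{i=1}^k1/\nu_i^a$. By the formula for the Green function of a birth-and-death chain, the mean time spent in $a_y$, starting from $a_n$ and before reaching $o$ or level $n+1$, is
\[
\nu_y^a\,\frac{r_y(r_{n+1}-r_n)}{r_{n+1}}\ge\frac1{(K+1)^2}\cdot\frac{2^s\,2^{s-1}}{(K+1)^3\,2^s}=\frac{2^{s-1}}{(K+1)^5}.
\]
Hence $\vc{\alpha}\vc{G}_n\vc{e}\ge2^{s-2}(K+1)^{-5}$. Considering only escapes along the second lane, we also obtain
\[
(\vc{\alpha}\vc{G}_n)(o)\le G_n(o,o)\le\sum_{i=1}^{n+1}1/\nu_i^b\le(K+1)^3 .
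\]
Therefore $\pla(o)\le2^{2-s}(K+1)^8$, which tends to zero as $s\to\infty$, although $\pi(o)>0$.

\end{document}
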